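\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Small covers and 2-torus manifolds: a short proof]
{A short proof that every 2-torus manifold is equivariantly bordant
to a small cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u and Tan characterized the fixed point data of 2-torus manifolds by
the vanishing of a differential. They also proved that generalized real
Bott manifolds generate the equivariant unoriented bordism groups of
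2-torus manifolds, and that every class contains a small cover. We derive
all three results from one identity, whose proof is a cancellation of
terms in pairs. The identity expresses a 2-torus manifold, up to
equivariant bordism, as a disjoint union of explicit generalized real Bott
manifolds, one for each fixed point. No localization theorem is needed.
The only result quoted from bordism theory is Stong's theorem that the
fixed point data determine the class.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G_n=(\Z_2)^n$ with $n\geq 1$, regarded also as a vector space over
$\Z_2$. A \emph{2-torus manifold} is a smooth closed $n$-manifold with a
smooth $G_n$-action that is effective on each component. The equivariant
unoriented bordism classes of these manifolds form a $\Z_2$-vector space
$\mathcal Z_n(G_n)$, whose study goes back to Conner and Floyd \cite{CF}.
The basic examples are the \emph{small covers} of Davis and Januszkiewicz
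\cite{DJ}, for which the action is locally standard and the orbit space is
a simple convex polytope. Two questions arise.
\begin{enumerate}
\item[(Q1)] Which collections of representations occur at the fixed points
of a 2-torus manifold?
\item[(Q2)] How much of $\mathcal Z_n(G_n)$ is accounted for by small covers?
\end{enumerate}
On the second, L\"u \cite{L} proposed the following answer and verified it
for $n\leq 3$.

\smallskip
\noindent\textbf{Conjecture $(\star)$.} Every 2-torus manifold is
equivariantly bordant to a small cover.
\smallskip

L\"u and Tan \cite{LT} settled both questions in three stages. They first
answered (Q1) by a criterion $d(g^*)=0$. Its sufficiency is obtained by
building a colored graph and realizing its data by \cite{L2}, which rests
on the tom Dieck--Kosniowski--Stong localization theorem \cite{tD,KS}. They
then showed, by an induction on an auxiliary class of polynomials, that
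small covers over products of simplices generate $\mathcal Z_n(G_n)$.
Finally they merged these generators by connected sums. Later, Chen, L\"u
and Tan \cite{CLT} identified $\mathcal Z_n(G_n)$ with the top homology of
the complex of linearly independent subsets of $G_n$. They found its
dimension and gave a second argument that small covers generate. That
argument takes as input the criterion of \cite{LT} and the homotopy type of
the complex. The more general realizability criterion of Li, Chen, L\"u and
Shen \cite{LCLS} is also deduced from the localization theorem.

In this paper the first two stages are replaced by a single step. To each
basis $B$ of $G_n$ we attach a small cover $R_B$ over a product of
simplices. If a set of bases satisfies the criterion, then the disjoint
union of the corresponding $R_B$ has the prescribed fixed point data,
because all unwanted fixed points cancel in pairs (Proposition~\ref{key}).
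This proves realizability and generation together, without localization,
colored graphs or induction. For the third stage we use connected sums with
cubes.

Several ingredients come from earlier work. The operator $d$, the coloring
polynomials, and the plan of joining polytopes through connectors with zero
polynomial are from \cite{LT}. The connected sum of polytopes is that of
Buchstaber and Ray \cite{BR}. The circles in Proposition~\ref{nec} are the
familiar edges of the colored graph of an action \cite{L2}. The map $m_B$
of Subsection~\ref{bott} is the one underlying Tutte's internal activity.
The cycles built from it are Bj\"orner's basic cycles for a matroid complex
\cite[\S7.8]{Bj}, reduced mod 2; see also \cite{Z}, and \cite{Ch} for a
related decomposition by joins of boundaries of simplices. Thus the
combinatorial content of Proposition~\ref{key} and Corollary~\ref{basis}
belongs to Bj\"orner's theory. Our contribution is to realize these cycles
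as fixed point data, so that they take the place of the existence theorem,
and to prove the required identity directly, without shellability or
homology. No result of \cite{LT}, \cite{CLT} or \cite{Bj} is used in the
proofs.

Section~\ref{statements} recalls Stong's theorem and states the results.
Section~\ref{covers} fixes notation and constructs $R_B$.
Section~\ref{proofs} proves the criterion and the generation theorem, and
Section~\ref{star} proves Conjecture $(\star)$. Section~\ref{summary}
contains a summary and a basis of $\mathcal Z_n(G_n)$.

\section{Stong's theorem and statements of main results}\label{statements}

\subsection{Stong's theorem}

Let $\mathcal R_n(G_n)$ be the $\Z_2$-vector space with basis the
isomorphism classes of $n$-dimensional real $G_n$-representations. Such a
representation is a sum of lines with characters
$t_1,\dots,t_n\in\Hom(G_n,\Z_2)$, and is written as the formal monomial
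$t_1\cdots t_n$. It is faithful exactly when the $t_i$ form a basis. A sum
of faithful monomials, possibly empty, is a \emph{faithful polynomial}.

At a fixed point $p$ of a 2-torus manifold $M$, the tangent representation
$\tau_pM$ is faithful. Indeed, for an invariant metric, an isometry that
fixes $p$ and $\tau_pM$ pointwise is the identity on the component of $p$.
In particular no $t_i$ is zero, so $M^{G_n}$ is finite.

\begin{thm}[Stong \cite{S}]\label{stong}
The formula $\phi_n(\{M\})=\sum_{p\in M^{G_n}}[\tau_pM]$ defines an
injective homomorphism $\phi_n:\mathcal Z_n(G_n)\to\mathcal R_n(G_n)$.
\end{thm}

\subsection{Statements of main results}

Identify $\Hom(\Z_2,G_n)$ with $G_n$. Take one variable $x_a$ for each
$a\in G_n$, and put $x_A=\prod_{a\in A}x_a$ for $A\subset G_n$. If
$\tau=t_1\cdots t_n$ is faithful, let $B(\tau)\subset G_n$ be the basis dual
to $\{t_1,\dots,t_n\}$. The \emph{dual} of a faithful polynomial
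$g=\sum\tau$ is $g^*=\sum x_{B(\tau)}$, and it determines $g$. The operator
$d$ is linear, with
\[
d(x_A)=\sum_{a\in A}x_{A\setminus\{a\}}.
\]
The next three theorems are Theorems 2.3, 2.5 and 2.6 of \cite{LT}, except
that formula \eqref{formula} is an addition.

\begin{thm}\label{criterion}
A faithful polynomial $g$ lies in $\IM\phi_n$ if and only if $d(g^*)=0$.
\end{thm}

\begin{thm}\label{conj}
For every $n\geq1$, every class in $\mathcal Z_n(G_n)$ is represented by a
single small cover.
\end{thm}

\begin{thm}\label{ring}
For each basis $B$ of $G_n$ there is a small cover $R_B$ over a product of
simplices such that every 2-torus manifold $M$ satisfies
\begin{equation}\label{formula}
\{M\}=\sum_{p\in M^{G_n}}\{R_{B(\tau_pM)}\}.
\end{equation}
Hence the classes of small covers over products of simplices generate
$\mathfrak M_*=\bigoplus_{n\geq1}\mathcal Z_n(G_n)$ as a group, and so also
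as a ring under the cartesian product of actions.
\end{thm}

Small covers over products of simplices are the generalized real Bott
manifolds; see \cite{CMS}.

\begin{rem}
Effectiveness on each component is the convention implicit in \cite{LT},
where all tangent representations are faithful. It is made explicit in
\cite{GL}. Theorem~\ref{criterion} does not depend on it. If an arbitrary
action has faithful fixed point data $g$, one may discard every component
that contains no fixed point with a faithful tangent representation, and
$g$ is unchanged.
\end{rem}

\section{Dual polynomials and small covers}\label{covers}

\subsection{Dual polynomials}

Let $\tau=t_1\cdots t_n$ be faithful, with dual basis $b_1,\dots,b_n$. The
element $\sum_{i\in I}b_i$ changes the signs of exactly $|I|$ coordinates of
$\tau$. Therefore
\begin{equation}\label{reflection}
B(\tau)=\{a\in G_n\mid a\text{ acts on $\tau$ as a reflection in a
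hyperplane}\}.
\end{equation}
Write $g^*=\sum_{B\in\B}x_B$, where $\B$ is a set of bases of $G_n$.
Comparing coefficients, $d(g^*)=0$ is equivalent to the condition
\begin{enumerate}
\item[(E)] every linearly independent set $A\subset G_n$ with $n-1$ elements
is contained in an even number of members of $\B$.
\end{enumerate}

\subsection{Small covers}

A \emph{coloring} $\lambda$ of a simple convex $n$-polytope $P$ assigns an
element of $G_n$ to each facet, so that the colors of the $n$ facets through
any vertex $v$ form a basis $\lambda(v)$. The \emph{coloring polynomial} is
\[
g_{(P,\lambda)}=\sum_{v}x_{\lambda(v)}.
\]
The basic construction of \cite[\S1.5]{DJ} glues $2^n$ copies of $P$ into a
small cover $M(P,\lambda)$, which is a connected 2-torus manifold. Its fixed
points correspond to the vertices of $P$, and near the point over $v$ the
elements of $\lambda(v)$ act as the $n$ coordinate reflections. By
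\eqref{reflection},
\begin{equation}\label{dj}
\phi_n(\{M(P,\lambda)\})^*=g_{(P,\lambda)}.
\end{equation}

\subsection{The colored product of simplices attached to a basis}\label{bott}

Fix any total order on the set $G_n$. Let $B$ be a basis. For $b\in B$, let
$t_b(u)\in\Z_2$ be the coefficient of $b$ in $u\in G_n$, and put
\[
m_B(b)=\min\{u\mid t_b(u)=1\}
      =\min\bigl(G_n\setminus\Span(B\setminus\{b\})\bigr).
\]
Call $S\subset B$ \emph{admissible} if $m_B$ is injective on $S$. For such
$S$, put
\[
B^S=(B\setminus S)\cup m_B(S).
\]
This is again a basis. Indeed, $t_b(m_B(b))=1$, and $t_b(m_B(c))=0$ whenever
$m_B(c)<m_B(b)$. So, with $S$ ordered by the values of $m_B$, the matrix
$\bigl(t_b(m_B(c))\bigr)_{b,c\in S}$ is unitriangular. Thus $m_B(S)$ maps
bijectively to a basis of $G_n/\Span(B\setminus S)$.

Let $u_1,\dots,u_k$ be the distinct values of $m_B$, let
$B_j=m_B^{-1}(u_j)$, and set
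\[
P_B=\Delta^{|B_1|}\times\cdots\times\Delta^{|B_k|}.
\]
The $j$-th factor contributes $|B_j|+1$ facets. Color one of them by $u_j$
and the others by the elements of $B_j$, and call the result $\lambda_B$. A
vertex of $P_B$ is specified by omitting one facet from each factor. For
each $j$, this either keeps the colors $B_j$ or replaces one of them by
$u_j$. So the vertices correspond to the admissible sets $S$, and the vertex
$S$ has colors $B^S$. Hence $\lambda_B$ is a coloring. Put
$R_B=M(P_B,\lambda_B)$. By \eqref{dj},
\begin{equation}\label{vertices}
\phi_n(\{R_B\})^*=g_{(P_B,\lambda_B)}=\sum_{S\text{ admissible}}x_{B^S}.
\end{equation}

\section{Proofs of Theorems~\ref{criterion} and~\ref{ring}}\label{proofs}

\begin{prop}\label{nec}
If $M$ is a 2-torus manifold and $g=\phi_n(\{M\})$, then $d(g^*)=0$.
\end{prop}

\begin{proof}
Fix a linearly independent set $A$ with $n-1$ elements, and let
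$H=\Span A$. We pair off the fixed points $p$ with $A\subset B(\tau_pM)$.

For such $p$, write $B(\tau_pM)=A\cup\{b\}$. The subspace $(\tau_pM)^H$ is a
line, so the component $C$ of $M^H$ through $p$ is a circle. The involution
$b$ preserves $C$ and reverses its direction at $p$. So it fixes exactly one
other point $q\in C$, and $C\cap M^{G_n}=\{p,q\}$. Each $a\in A$ fixes the
connected set $C$ pointwise, so $M^a$ has the same dimension $n-1$ at $q$ as
at $p$. By \eqref{reflection}, $A\subset B(\tau_qM)$. Thus
$p\leftrightarrow q$ is the required pairing.
\end{proof}

\begin{prop}\label{key}
If a set $\B$ of bases satisfies {\rm(E)}, then
\[
\sum_{B\in\B}x_B=\sum_{B\in\B}g_{(P_B,\lambda_B)}.
\]
\end{prop}

\begin{proof}
By \eqref{vertices}, the right side is the sum of $x_{B^S}$ over all
$(B,S)$ with $B\in\B$ and $S\subset B$ admissible. The terms with
$S=\emptyset$ give the left side. We show that the others cancel in pairs.

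Using (E), split the members of $\B$ containing $A$ into pairs, once for
each independent set $A$ with $n-1$ elements. Given $(B,S)$ with
$S\neq\emptyset$, let $b$ be the element of $S$ at which $m_B$ is largest,
and put $A=B\setminus\{b\}$. Let $B'=A\cup\{b'\}$ be the partner of $B$ in
the pairing for $A$, and let $S'=(S\setminus\{b\})\cup\{b'\}$.

We have $m_{B'}(b')=m_B(b)$, since both are the least element outside
$\Span A$. If $c\in S\setminus\{b\}$, then $m_B(c)<m_B(b)$, so every
$u\leq m_B(c)$ lies in $\Span A$. The coefficient of $c$ in such a $u$ is
the same for $B$ and for $B'$. Hence $m_{B'}(c)=m_B(c)$.

It follows that $S'$ is admissible for $B'$, that $m_{B'}$ is largest on
$S'$ at $b'$, and that $(B')^{S'}=B^S$. So $(B,S)\mapsto(B',S')$ is an
involution that preserves the monomial. It has no fixed point, because
$B'\neq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
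Necessity is Proposition~\ref{nec}. Conversely, suppose that
$g^*=\sum_{B\in\B}x_B$ and $d(g^*)=0$. By Proposition~\ref{key} and
\eqref{vertices}, the manifold $\bigsqcup_{B\in\B}R_B$ has fixed point
data~$g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
Let $\B$ be the set of bases that occur an odd number of times among the
$B(\tau_pM)$. It satisfies (E) by Proposition~\ref{nec}. By
Proposition~\ref{key} and \eqref{vertices}, the two sides of
\eqref{formula} have the same image under $\phi_n$. They are equal by
Theorem~\ref{stong}.
\end{proof}

\begin{example}
Let $n=3$. Name the elements of $G_3$ by the integers $0<1<\dots<7$ through
their binary digits. Consider
\[
g^*=(x_2x_4+x_2x_6+x_4x_6)(x_1+x_7),
\]
which comes from the action on $S^1\times\R P^2$ discussed in \cite{LT}.
Four of its six bases have an element with $m_B(b)=b$, and they contribute
zero (see the proof of Corollary~\ref{basis}). On $\{2,4,7\}$ the map $m_B$
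is constantly $1$. On $\{4,6,7\}$ it takes the values $2,1,1$.
Proposition~\ref{key} therefore reads
\[
g^*=(x_2x_4x_7+x_1x_4x_7+x_1x_2x_7+x_1x_2x_4)
   +(x_6x_7+x_1x_7+x_1x_6)(x_4+x_2),
\]
the sum of the polynomials of a colored $\Delta^3$ and a colored
$\Delta^2\times\Delta^1$.
\end{example}

\section{The conjecture $(\star)$}\label{star}

It remains to merge several colored polytopes into one. For completeness we
include the standard construction of the connected sum (compare \cite{BR}).

\begin{lem}\label{sum}
Let $n\geq2$, and let $(P,\lambda)$ and $(P',\lambda')$ be colored
$n$-polytopes with vertices $v$ and $v'$ such that
$\lambda(v)=\lambda'(v')$. Then there is a colored $n$-polytope whose
vertices, with their colors, are those of $P$ and $P'$ other than $v$ and
$v'$. Its coloring polynomial is $g_{(P,\lambda)}+g_{(P',\lambda')}$.
\end{lem}

\begin{proof}
Choose affine coordinates in which $v=0$ and
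\[
P=\{z\in\R^n\mid z_i\geq0,\ \ell_j(z)\leq1\text{ for all }i,j\},
\]
with each $\ell_j$ linear. The projective map $z\mapsto(z,1)/\sum_i z_i$
carries $P\setminus\{v\}$, face by face, onto
\[
\{(y,s)\in\Delta^{n-1}\times\R\mid s\geq f(y)\},\qquad f=\max_j\ell_j .
\]
Obtain $f'$ from $P'$ in the same way, numbering the coordinates so that the
facets $z_i=0$ of $P$ and $P'$ have the same color. For a constant
$c>\max(f+f')$, put
\[
Q=\{(y,s)\in\Delta^{n-1}\times\R\mid f(y)\leq s\leq c-f'(y)\}.
\]
Each vertex of the convex polytope $Q$ lies on exactly one of the two
bounding graphs. Near the lower graph, $Q$ agrees with the image of
$P\setminus\{v\}$. Near the upper graph, it agrees with a mirror image of
that of $P'\setminus\{v'\}$. So $Q$ is simple, inherits a coloring, and has
the stated vertices. The two deleted monomials are equal, so their sum is
zero.
\end{proof}

\begin{lem}\label{merge}
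For $n\geq2$, the sum of the coloring polynomials of any two colored
$n$-polytopes is the coloring polynomial of a colored $n$-polytope.
\end{lem}

\begin{proof}
Let $B=A\cup\{b\}$ and $B'=A\cup\{b'\}$ be bases that differ in one element.
Color one pair of opposite facets of the $n$-cube by $b$ and $b'$, and the
other pairs by $a$ and $a$, one pair for each $a\in A$. Then $2^{n-1}$
vertices have colors $B$ and $2^{n-1}$ have colors $B'$, so the coloring
polynomial is zero. By Lemma~\ref{sum}, a connected sum with this cube turns
a colored polytope with a vertex colored $B$ into one with a vertex colored
$B'$, and does not change the polynomial.

Any basis can be turned into any other by exchanging one element at a time.
So after adding at most $n$ cubes, the first polytope has a vertex with the
same colors as a chosen vertex of the second. Apply Lemma~\ref{sum} once
more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
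The zero class is represented by the small cover over a cube whose opposite
facets have equal colors, since its $2^n$ vertex monomials coincide. For
$n=1$ there is only one basis, so (E) forces $\B=\emptyset$, and there is no
other class. Let $n\geq2$ and $\{M\}\neq0$. By Theorem~\ref{ring},
$\phi_n(\{M\})^*$ is a nonempty sum of coloring polynomials. By
Lemma~\ref{merge}, it equals $g_{(P,\lambda)}$ for a single colored
polytope. Then $\{M\}=\{M(P,\lambda)\}$ by \eqref{dj} and
Theorem~\ref{stong}.
\end{proof}

\section{A summary and an explicit basis}\label{summary}

The preceding sections show that the following statements about a faithful
polynomial $g$ are equivalent:
\begin{enumerate}
\item $g$ is the fixed point data of a 2-torus manifold;
\item $d(g^*)=0$;
\item $g^*$ is a sum of coloring polynomials of products of simplices;
\item $g^*$ is the coloring polynomial of one simple convex polytope.
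\end{enumerate}
Stong's theorem is not needed for this equivalence. It serves only to pass
from fixed point data to bordism classes.

The construction also removes all redundancy among the generators.

\begin{cor}\label{basis}
The classes $\{R_B\}$ such that $m_B(b)\neq b$ for all $b\in B$ form a basis
of $\mathcal Z_n(G_n)$.
\end{cor}

\begin{proof}
Suppose that $m_B(b)=b$ for some $b$. Then $m_B^{-1}(b)=\{b\}$, because
$t_c(b)=0$ for $c\neq b$. So $P_B$ has a factor $\Delta^1$ with both ends
colored $b$, its polynomial vanishes, and $\{R_B\}=0$. By
Theorem~\ref{ring}, the remaining classes span.

For each remaining $B$ we have $m_B(b)<b$ for all $b\in B$. Number the
elements of $G_n$ in increasing order, and weigh a basis by the sum of its
numbers. Then $x_B$ is strictly heavier than every other term of
\eqref{vertices}. These polynomials have distinct leading terms, so they are
linearly independent.
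\end{proof}

\begin{rem}
By the dimension formula of \cite{CLT}, this basis has $13$ elements for
$n=3$ and $840-420+105-15+1=511$ elements for $n=4$. The latter value
corrects the computer count of $510$ in an early version of \cite{LT}; see
also \cite{GL}.
\end{rem}

\end{document}
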